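\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fh}{\mathfrak h}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}

\begin{document}

\title{Unitarity of functional evolution\\ beyond Fock representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
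\maketitle

\begin{abstract}
In three or more spacetime dimensions, the evolution of a free scalar field between
arbitrary Cauchy surfaces is not unitary on Fock space. We decide whether another
representation, continuous in the test functions, can repair this. For any two
compact Cauchy surfaces it can: we construct an irreducible ultraviolet counterpart
of the Kraus-Polley-Reents infravacuum. For all Cauchy surfaces at once, and already
for one foliation with changing spatial metric, no representation on a separable
Hilbert space can.
\end{abstract}

\section{Introduction}

In the formalism of Tomonaga and Schwinger \cite{To46,Sc48} a state vector is attached
to each Cauchy surface, and unitary operators lead from one surface to another. For
the free scalar field on the two-dimensional cylinder this \emph{functional evolution}
exists on Fock space \cite{TV98}. In higher dimensions Torre and Varadarajan \cite{TV99}
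showed that it does not, even on flat spacetime; see also \cite{He96}. The known remedies
change the problem. One can let the representation vary with time \cite{AA15}, or quantize
the embeddings as well by methods of loop quantum gravity \cite{Va07}. In isotropic
cosmologies one can rescale the field, and within a natural class of Fock
representations unitarity singles out the rescaling \cite{CMOV12}.

It has remained open, as far as we know, whether the obstruction belongs to the field
or only to Fock space. The method of \cite{TV99} cannot decide this, because it rests on
Shale's Hilbert-Schmidt criterion \cite{Sh62}, which says nothing about general
representations. Infrared physics gives a good reason to ask. Coherent automorphisms
which are not implementable on Fock space become implementable in the infravacuum
representations of Kraus, Polley and Reents (KPR) \cite{KPR77,CD18}. There one excites
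finitely many modes in each of a sequence of momentum shells, so strongly that the
automorphisms hardly change the state of remote shells. Biadasiewicz and Dybalski
\cite{BD21} gave a proof of local normality of these representations, in which the
growth of the excitations is outweighed by the small overlap of remote shells with local
test functions.

In this paper we move this mechanism to the ultraviolet, where remote shells have small
overlap with \emph{smooth} test functions. For any two compact Cauchy surfaces, in
particular for those of \cite{TV99}, we obtain an irreducible representation which is
continuous in the test functions and in which the evolution is unitary. Since the
evolution mixes the shells, we replace the squeezing of \cite{KPR77} by an average over
a long piece of an orbit. This averaging is borrowed from Kishimoto's work on
automorphisms and covariant representations of $C^*$-algebras \cite{Ki81,Ki87,Ki95}.
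That theory does not address continuity in the test functions, which we get from the
balance of \cite{BD21}.

We then show that the mechanism is also necessary, and that it has a limit. If a
continuous representation on a separable Hilbert space implements the evolution along a
foliation, its states must be almost invariant at high frequencies. When the spatial
metric changes, the group acting there is $SL(2,\RR)$, and an argument in the manner of
Furstenberg \cite{Fu63} gives a contradiction. Hence the full functional evolution is not
unitary in any such representation, on any globally hyperbolic spacetime of dimension at
least three. We do not assume that the representation is quasi-free, irreducible or
symmetric, that the fields have moments, or that the unitaries are continuous in time.

Section~\ref{setting} fixes the setting, and Section~\ref{two} constructs the
representation for two surfaces. In Section~\ref{classical} we attach a classical random
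field to an arbitrary representation. In Section~\ref{foliations} we use it to treat
foliations, and to show that the result of Section~\ref{two} does not extend to three
surfaces. Three technical lemmas are proved in the Appendix.

\section{Symplectic maps and functional evolution}\label{setting}

Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $1+n$. We consider the
equation $\Box_g\phi=V\phi$ with $V\in C^\infty(M;\RR)$. A \textbf{slice} is a smooth
embedding $\iota:\Sigma\to M$ of a fixed manifold $\Sigma$ onto a spacelike Cauchy
surface. Let $\cL$ be the space of pairs $f=(\varphi,p)$ of a function and a density on
$\Sigma$, both real, smooth and compactly supported, with the symplectic form
\begin{equation}
\si(f,f')=\int_\Sigma(\varphi p'-p\varphi').
\end{equation}
For compact $K\subset\Sigma$, the pairs supported in $K$ form a subspace $\cL_K$, which
carries the $C^\infty$ topology. The data of a solution on $\iota$ are
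$\varphi=\phi\circ\iota$ and $p=\sqrt{\det h}\,(\partial_\perp\phi)\circ\iota$, where $h$
is the induced metric and $\partial_\perp$ is the future unit normal. Solving the Cauchy
problem \cite{BGP07} gives a symplectic homeomorphism $T(\iota',\iota)$ of $\cL$, which
sends data on $\iota$ to data on $\iota'$.

The Weyl algebra $\fA$ is generated by unitaries with
$W(f)W(f')=\ee^{-\frac{\ii}{2}\si(f,f')}W(f+f')$. A symplectic bijection $T$ of $\cL$
acts on it by $\al_T(W(f)):=W(Tf)$.

\begin{definition}
A representation $\pi$ of $\fA$ is \textbf{continuous} if $f\mapsto\pi(W(f))$ is strongly
continuous on each $\cL_K$. A map $T$ is \textbf{implementable} in $\pi$ if
$\pi\circ\al_T$ is unitarily equivalent to $\pi$.
\end{definition}

Continuity is a weak form of the requirement that the field be an operator-valued
distribution. Some restriction on the size of the Hilbert space is needed too. Indeed,
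if $\pi_0$ is a Fock representation, any group $\mathcal S$ of evolutions is implemented
in the continuous representation $\bigoplus_{T\in\mathcal S}\pi_0\circ\al_T$. This sum is
reducible, and it is separable only for countable $\mathcal S$. We therefore ask for an
irreducible representation when there are finitely many slices, and merely for a
separable one in general. Note that a continuous irreducible representation is separable.

A \textbf{foliation} is a family of slices $\iota_t$, with $t$ in an open interval $I$ and
increasing to the future, such that $(t,x)\mapsto\iota_t(x)$ is a diffeomorphism onto an
open set. The metric then reads
$-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)$ with $N>0$. To cover the rescalings used
in cosmology, we allow a change of variables
\begin{equation}\label{rescale}
(\varphi,p)\mapsto(a\varphi,\ a^{-1}p+b\varphi),
\end{equation}
where the function $a>0$ and the density $b$ are smooth in $(t,x)$. The standard
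variables correspond to $a=1$, $b=0$. Let $T(t,s)$ be the evolution from $\iota_s$ to
$\iota_t$ in the new variables. In a chart the field equation becomes
$\partial_tf=A_tf$, where
\begin{equation}\label{generator}
A_t=\begin{pmatrix}\beta^i\partial_i+c_1&\rho\\
\rho\,q^{ij}\partial_i\partial_j+c^i\partial_i+c_2&\beta^i\partial_i+c_3\end{pmatrix},
\qquad \rho=\frac{a^2N}{\sqrt{\det h}},\qquad q^{ij}=\frac{\det h}{a^4}\,h^{ij}.
\end{equation}
The coefficients $c_1,c_2,c_3,c^i$ are smooth, and their form will not matter.

\section{Ultraviolet backgrounds for two Cauchy surfaces}\label{two}

This section is devoted to the proof of the following result.

\begin{theorem}\label{positive}
Let $\Sigma$ be compact and let $\iota,\iota'$ be any slices. Then $T:=T(\iota',\iota)$ is
implementable in some irreducible continuous representation of $\fA$.
\end{theorem}

Fix a Riemannian metric on $\Sigma$, use it to identify densities with functions, and put
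$\mu:=(1-\Delta)^{1/2}$. The map $(\varphi,p)\mapsto\mu^{1/2}\varphi+\ii\mu^{-1/2}p$
identifies $\cL$ with $C^\infty(\Sigma;\CC)\subset\fh:=L^2(\Sigma)$, and $\si$ with
$\mathrm{Im}\langle\cdot,\cdot\rangle$. The maps $T^{\pm1}$ are bounded on $H^1\oplus L^2$
by the energy estimate, and hence on $L^2\oplus H^{-1}$ by symplectic duality. By
interpolation they are bounded real-linear maps of $\fh$. Writing $\top$ for the transpose
with respect to $(\cdot,\cdot):=\mathrm{Re}\langle\cdot,\cdot\rangle$, we have
$T^{-1}\ii=\ii T^\top$, so $\|T^{-1}\|=\|T\|\geq1$.

Call a bounded real-linear operator $J$ on $\fh$ admissible if $J^2=-1$ and
$\si(\cdot,J\cdot)$ is a scalar product equivalent to $(\cdot,\cdot)$. The state
$W(f)\mapsto\ee^{-\si(f,Jf)/4}$ then defines a Fock representation $\pi_J$, which is
irreducible and continuous. For $J=\ii$ we denote the representation, the state and its
vector by $\pi_0$, $\om_0$ and $\Omega$.

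\begin{theorem}[\cite{Sh62}]\label{shale}
A bounded symplectic bijection $S$ is implementable in $\pi_J$ if and only if
$S^{-1}JS-J$ is Hilbert-Schmidt.
\end{theorem}

This disposes of a degenerate case.

\begin{lemma}
If $T^r$ is implementable in $\pi_0$ for some $r\geq1$, then $T$ is implementable in some
$\pi_J$.
\end{lemma}

\begin{proof}
Put $Q:=\sum_{m=0}^{r-1}(T^m)^\top T^m\geq1$ and $A:=\ii Q$. The operator $A$ is invertible
and skew-adjoint for the scalar product $(\cdot,Q\cdot)=\si(\cdot,A\cdot)$. Thus
$J:=A(-A^2)^{-1/2}$ is admissible. By Theorem~\ref{shale},
\[
T^{-1}AT-A=\ii(T^\top QT-Q)=T^{-r}\ii T^r-\ii
\]
is Hilbert-Schmidt. The function $z(-z^2)^{-1/2}$ is holomorphic near the common spectrum
of $A$ and $T^{-1}AT$. By the Cauchy formula and the resolvent identity, $T^{-1}JT-J$ is
Hilbert-Schmidt as well.
\end{proof}

From now on we assume that no power $T^r$ with $r\neq0$ is implementable in $\pi_0$.

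The letters $F,G,H$ will denote finite-dimensional complex subspaces of $\cL$. Let
$\cR(F):=\{\pi_0(W(f))\,|\,f\in F\}''$, a type I factor, and $\cR:=\bigcup_F\cR(F)$. We
omit the symbol $\pi_0$ for elements of $\cR$. Let $e_F\in\cR(F)$ be the projection onto
the vectors with no particles in $F$. These projections decrease as $F$ grows, and
\begin{equation}\label{minimal}
e_F\Omega=\Omega,\qquad e_F\,y\,e_F=\om_0(y)e_F\quad\text{for } y\in\cR(F).
\end{equation}
Let $S$ be a symplectic bijection of $\cL$. By the Stone-von Neumann theorem, $\al_S$
extends to an automorphism of $\cR$ which is normal on each $\cR(F)$. We call $S$
\textbf{finite} if it preserves some $F$ and is the identity on $F^\perp$. In that case
$\al_S=\mathrm{Ad}\,u$ for a unitary $u\in\cR(F)$.

We adjoin to $\cR$ a unitary $U$ with $UyU^*=\al_T(y)$, by passing to the crossed product
with $\mathbb Z$. A product of elements of $\cR$ and powers of $U$, whose exponents add up
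to zero, lies in $\cR$ and so acts on Fock space.

By Lemma~\ref{witt}, for each $F$ there is a finite map $S_F$ such that $T_F:=S_F^{-1}T$
is the identity on $F$ and
\begin{equation}\label{kappa}
\|T_F^{\pm1}\|\leq\kappa:=5\|T\|^3 .
\end{equation}
Write $\al_{S_F}=\mathrm{Ad}\,u_F$ and $U_F:=u_F^*U$. Then
$\mathrm{Ad}\,U_F=\al_{T_F}$, so $U_F$ commutes with $\cR(F)$. For $r\ne0$ the
automorphism $\al_{T_F}^r$ differs from $\al_T^r$ by an inner one, so $T_F^r$ is not
implementable in $\pi_0$.

\begin{definition}\label{shells}
Put $L_j:=4^{j+3}$ and $\Lambda_j:=\prod_{l=1}^{j+1}L_l^{1/2}\kappa^{2L_l}$. Starting from
$F_0=G_0=\{0\}$, $T_0=T$, $U_0=U$ and $e_0=X_0=1$, we proceed as follows for
$j=1,2,\dots$
\begin{itemize}
\item We choose $F_j$ so large that it contains $G_{j-1}$, $T^{\pm1}F_{j-1}$ and all
eigenfunctions of $\mu$ with eigenvalue at most $2^{j+1}\Lambda_{j+1}$. With
$e_j:=e_{F_j}$ we also require, for $y\in\cR(G_{j-1})$ and $0\leq m,m'<L_j$, that
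\begin{align}
U_{j-1}^{-m}\,y\,U_{j-1}^{m}&\in\cR(F_j),\label{diag}\\
\|e_j\,U_{j-1}^{-m}\,y\,U_{j-1}^{m'}\,e_j\|&\leq4^{-j}L_j^{-1}\|y\|
\quad\text{if } m\neq m'.\label{offdiag}
\end{align}
\item We set $T_j:=T_{F_j}$, $U_j:=U_{F_j}$ and define the elements of $\cR$
\begin{equation}\label{xj}
x_j:=L_j^{-1/2}\sum_{m=0}^{L_j-1}U_{j-1}^mU_j^{-m}e_j,\qquad X_j:=x_1\cdots x_j .
\end{equation}
\item We choose $G_j\supset F_j$ such that $X_j\in\cR(G_j)$.
\end{itemize}
\end{definition}

The left side of (\ref{offdiag}) equals
$\|e_j\,\al_{T_{j-1}}^{-m}(y)\,\al_{T_{j-1}}^{m'-m}(e_j)\|$, so this condition holds for
all sufficiently large $F_j$ by Lemma~\ref{orth}. The spaces $F_j\ominus F_{j-1}$ play
the role of the KPR shells, and $\Lambda_j$ will bound the excitation of the $j$-th
shell. It is essential that, by (\ref{kappa}), the numbers $\Lambda_j$ are fixed before the
shells are chosen.

\medskip\noindent\textbf{The state.}
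Both $U_{j-1}$ and $U_j$ commute with $e_{j-1}\geq e_j$, so $e_{j-1}x_j=x_j=x_je_j$. Since
$U_j$ commutes with $e_j$, we have
\[
x_j^*yx_j=L_j^{-1}\sum_{m,m'}U_j^m\big(e_jU_{j-1}^{-m}yU_{j-1}^{m'}e_j\big)U_j^{-m'} .
\]
We apply (\ref{minimal}) and (\ref{diag}) to the diagonal terms and (\ref{offdiag}) to the
others. With the state $\psi_j:=L_j^{-1}\sum_{m=0}^{L_j-1}\om_0\circ\al_{T_{j-1}}^{-m}$,
this gives
\begin{equation}\label{compress}
\|x_j^*yx_j-\psi_j(y)e_j\|\leq4^{-j}\|y\|,\qquad y\in\cR(G_{j-1}).
\end{equation}
Taking $y=1$ and iterating, we obtain for $i>j\geq0$
\begin{equation}\label{isometry}
\prod_{l>j}(1-4^{-l})\,e_i\ \leq\ (x_{j+1}\cdots x_i)^*(x_{j+1}\cdots x_i)\ \leq\
\prod_{l>j}(1+4^{-l})\,e_i .
\end{equation}
In particular $\frac23\leq\|X_i\|^2\leq2$. Now let $y\in\cR(F_{j-1})$ and
$c_j(y):=\psi_j(X_{j-1}^*yX_{j-1})$. We apply (\ref{compress}) to $X_{j-1}^*yX_{j-1}$ and
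then use (\ref{isometry}). Denoting absolute constants by $C$, we get
\[
\|X_i^*yX_i-c_j(y)e_i\|\leq C4^{-j}\|y\|,\qquad i\geq j .
\]
Comparing this with the same bound for $c_i$, we find
$|c_i(y)-c_j(y)|\leq C4^{-j}\|y\|$. Thus the $c_j$ converge, in norm on each $\cR(F_l)$, to
a positive functional $c$ on $\cR_\infty:=\bigcup_l\cR(F_l)$, and
$c(1)=\lim\|X_j\|^2\geq\frac23$. We set $\om:=c/c(1)$ and $Y_j:=c(1)^{-1/2}X_j$. Then
\begin{equation}\label{excise}
\|Y_j^*yY_j-\om(y)e_j\|\leq C4^{-j}\|y\|,\qquad y\in\cR(F_{j-1}),
\end{equation}
and in particular $\|Y_j\|\to1$. Let $(\pi,\Psi)$ be the GNS representation of $\om$. As a
norm limit of normal functionals, $\om$ is normal on each $\cR(F_l)$, and therefore so is
$\pi$.

\medskip\noindent\textbf{Irreducibility.}
Let $p_j:=Y_jY_j^*\in\cR_\infty$. By (\ref{excise}) and (\ref{isometry}),
\[
\om(p_j)=\lim_{i\to\infty}\|Y_j^*Y_j\,x_{j+1}\cdots x_i\Omega\|^2=1+O(4^{-j}).
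\]
Since $\|p_j\|\to1$, it follows that $\pi(p_j)\Psi\to\Psi$. For $y\in\cR_\infty$,
(\ref{excise}) gives $\|p_jyp_j-\om(y)p_j\|\to0$, and so
$\pi(p_j)\pi(y)\Psi\to\om(y)\Psi$. Thus $\pi(\cR_\infty)''$ contains the projection onto
the cyclic vector $\Psi$, and $\pi$ is irreducible.

\medskip\noindent\textbf{Implementability.}
The algebra $\cR_\infty$ is invariant under $\al_T^{\pm1}$. The sum (\ref{xj}) telescopes:
\[
U_{j-1}x_jU_j^{-1}-x_j=L_j^{-1/2}\big(U_{j-1}^{L_j}U_j^{-L_j}-1\big)e_j .
\]
Put $Y_j':=UY_jU_j^{-1}$. It arises from $Y_j$ by replacing each factor $x_l$ with
$U_{l-1}x_lU_l^{-1}$. Since $c(1)^{-1}\prod_l\|x_l\|^2\leq\frac32\prod_l(1+4^{-l})\leq3$,
and likewise with one factor omitted, we obtain
\[
\|Y_j'-Y_j\|\leq2\sqrt3\sum_{l\geq1}L_l^{-1/2}\leq\tfrac12 .
\]
For $y\in\cR_\infty$, (\ref{excise}) yields, in norm as $j\to\infty$,
\begin{align*}
Y_j'^*\al_T(y)Y_j'&=U_jY_j^*yY_jU_j^{-1}=\om(y)e_j+o(1),\\
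Y_j^*\al_T(y)Y_j&=\om(\al_T(y))e_j+o(1).
\end{align*}
Subtracting, we find $\|\om\circ\al_T-\om\|\leq1$. Pure states at distance less than $2$
have equivalent GNS representations \cite{GK60}. Hence $\pi\circ\al_T$ and $\pi$ are
equivalent on $\cR_\infty$.

\medskip\noindent\textbf{Continuity.}
For $f\in\cL_\infty:=\bigcup_jF_j$ put $d(f):=\|(\pi(W(f))-1)\Psi\|$. In the vector
$X_{j+1}\Omega$ all projections $e_l$ can be omitted, because $e_lx_{l+1}=x_{l+1}$ and
$e_{j+1}\Omega=\Omega$. This vector is therefore a sum of $\prod_{l\leq j+1}L_l$ vectors
$u\Omega$, each with coefficient $\prod_{l\leq j+1}L_l^{-1/2}$. Here $u$ is unitary,
$u^*W(f)u=W(Sf)$, and $S$ is a product of at most $2\sum_{l\leq j+1}L_l$ maps
$T_l^{\pm1}$. We use (\ref{kappa}), the bound $\|(W(f)-1)\Omega\|^2\leq\|f\|^2/2$, and
(\ref{excise}) with $y=|W(f)-1|^2$. For $f\in F_j$ they give
\begin{equation}\label{growth}
d(f)\leq\|(W(f)-1)Y_{j+1}\Omega\|+C2^{-j}\leq\Lambda_j\|f\|+C2^{-j}.
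\end{equation}
Let $P_j$ be the orthogonal projection onto $F_j$. For $f\in\cL_\infty$ and $j\geq2$, the
eigenfunction condition in Definition~\ref{shells} gives the overlap estimate
\begin{equation}\label{overlap}
\|(P_j-P_{j-1})f\|\leq2^{-j}\Lambda_j^{-1}\|\mu f\| .
\end{equation}
The function $d$ is subadditive on orthogonal vectors, so (\ref{growth}) and
(\ref{overlap}) imply
\[
d(f)\leq d(P_lf)+2^{-l}(\|\mu f\|+C),\qquad l\geq1 .
\]
By normality $d$ is continuous on $F_l$. Hence $d(f)\to0$ as $\|\mu f\|\to0$.

The vectors $\pi(W(f'))\Psi$ with $f'\in\cL_\infty$ are total, again by normality. By the
Weyl relations, $f\mapsto\pi(W(f))\pi(W(f'))\Psi$ is uniformly continuous on bounded sets
for the norm $\|\mu\,\cdot\|$. Moreover $\cL_\infty$ is dense in $\cL$, since it contains
all eigenfunctions of $\mu$. So $f\mapsto\pi(W(f))$ extends to a continuous representation
of $\fA$. It generates $\pi(\cR_\infty)''$ and is thus irreducible. As $T$ is continuous on
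$\cL$, the intertwiner found above implements $T$ on all of $\fA$. This proves
Theorem~\ref{positive}.

\section{Classical fields of continuous representations}\label{classical}

From here on $\Sigma$ need not be compact. Let $\pi$ be a continuous representation on
$\cH$, and let $\om$ be the state of a unit vector $\Psi\in\cH$. The unitaries
$\pi(W(f))\otimes\overline{\pi(W(f))}$ on $\cH\otimes\overline{\cH}$ represent the additive
group $\cL$, because the Weyl phases cancel (cf.\ \cite{We84}). Their generators $\xi(f)$
commute and are linear in $f$. In the state $\Psi\otimes\overline\Psi$ they are real random
variables with
\begin{equation}\label{char}
\EE\,\ee^{\ii\xi(f)}=|\om(W(f))|^2 .
\end{equation}
For $\mathbf f=(f_1,\dots,f_d)$ we write $\xi(\mathbf f):=(\xi(f_1),\dots,\xi(f_d))$.

\begin{lemma}\label{field}
The random field $\xi$ has the following properties.
\begin{enumerate}
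\item Suppose $\pi\circ\al_T=\mathrm{Ad}\,U\circ\pi$, and let $\om'$ be the state of
$U^*\Psi$. Let $\cM$ be a von Neumann algebra containing $\pi(W(f))$ for all $f$ in the span
of $f_1,\dots,f_d$. Then, for bounded Borel functions $\gamma$,
\[
|\EE\,\gamma(\xi(T\mathbf f))-\EE\,\gamma(\xi(\mathbf f))|
\leq2\|\gamma\|_\infty\|(\om'-\om)|_\cM\| .
\]
For $\cM=\pi(\fA)''$ the last norm equals $\|\om\circ\al_T-\om\|$.
\item If $\si(f_1,f_2)\neq0$, then
$\PP\big(|\xi(f_1,f_2)|\leq r\big)\leq r^2/(2|\si(f_1,f_2)|)$.
\item For each compact $K$ and $\eta>0$ there is an $m$ with the following property. If
$d$ is arbitrary and $\mathbf f_\eps\in(\cL_K)^d$ tends to zero in $C^m$, then
$\limsup_{\eps\to0}\PP(|\xi(\mathbf f_\eps)|>r)\leq\eta$ for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By (\ref{char}), the two expectations are the values of $\om'\otimes\overline{\om'}$ and
$\om\otimes\overline\om$ on the operator
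$\gamma(\xi(\mathbf f))\in\cM\,\overline\otimes\,\overline\cM$. This gives the bound. The last
claim follows from the Kaplansky density theorem.

2. On the Weyl operators of the span of $f_1,f_2$, the state $\om$ is given by a density
matrix $D$ in the Schr\"odinger representation. The Plancherel formula for the Weyl
transform reads
\[
\int_{\RR^2}|\om(W(z_1f_1+z_2f_2))|^2\,dz=\frac{2\pi\,\mathrm{tr}D^2}{|\si(f_1,f_2)|}.
\]
By Fourier inversion, $\xi(f_1,f_2)$ has a density bounded by $(2\pi|\si(f_1,f_2)|)^{-1}$.

3. We use the Gaussian averaging of Minlos \cite{Mi59}. By continuity there is an $m$ such
that $|\om(W(f))|^2\geq1-\eta$ on some $C^m$-ball around zero in $\cL_K$. For $s>0$,
\[
\EE\,\ee^{-s^2|\xi(\mathbf f_\eps)|^2/2}
=(2\pi)^{-d/2}\int_{\RR^d}|\om(W(s\,z\cdot\mathbf f_\eps))|^2\,\ee^{-|z|^2/2}dz .
\]
By Fatou's lemma the lower limit of the right side is at least $1-\eta$. The upper limit in
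the claim is therefore at most $\eta/(1-\ee^{-s^2r^2/2})$, and we let $s\to\infty$.
\end{proof}

Next we show that separability alone forces almost invariance.

\begin{lemma}\label{baire}
Suppose that $\cH$ is separable and that all maps $T(t,s)$ of a foliation are implementable
in $\pi$. Then there is a dense set of $t\in I$ for which
\begin{equation}\label{good}
\lim_{\tau\to0}\|\om\circ\al_{T(t+\tau,t)}-\om\|=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t_0$ and put $\om_t:=\om\circ\al_{T(t,t_0)}$. The norm in (\ref{good}) equals
$\|\om_{t+\tau}-\om_t\|$. The $\om_t$ are vector states of $\pi$, so they lie in a
norm-separable set. Each function $t\mapsto\om_t(W(f))$ is continuous, so
$t\mapsto\|\om_t-\psi\|$ is lower semicontinuous for every $\psi\in\fA^*$. Thus, for each
$l\geq1$, $I$ is a countable union of closed sets on each of which $\om_t$ varies by at most
$1/l$ in norm. By Baire's theorem the union $O_l$ of their interiors is dense, and so is
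$\bigcap_lO_l$. On this intersection (\ref{good}) holds.
\end{proof}

The contradiction will arise on the compact set $\cB$ of positive semidefinite complex
$2\times2$ matrices of trace one. The group $SL(2,\RR)$ acts on it from the right by
$B\cdot g:=g^\top Bg/\mathrm{tr}(g^\top Bg)$. For a non-zero complex $2\times d$ matrix $Z$
we put $[Z]:=ZZ^*/\mathrm{tr}(ZZ^*)\in\cB$, so that
\begin{equation}\label{equiv}
[z\,g^\top Z]=[Z]\cdot g,\qquad z\in\CC\setminus\{0\}.
\end{equation}

\begin{lemma}\label{nomeasure}
Let $g_1=\mathrm{diag}(s,s^{-1})$ with $0<s\neq1$, and let $g_2\in SL(2,\RR)$ have no zero
entry. No probability measure on $\cB$ is invariant under both $g_1$ and $g_2$.
\end{lemma}

\begin{proof}
For each $B$, the sequence $B\cdot g_1^l$ tends to $\mathrm{diag}(1,0)$ or to
$\mathrm{diag}(0,1)$. So a $g_1$-invariant measure is carried by these two points. But $g_2$
maps both of them to non-diagonal matrices.
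\end{proof}

\section{Foliations and triples of Cauchy surfaces}\label{foliations}

We now apply these lemmas to the evolution (\ref{generator}).

\begin{theorem}\label{negative}
Suppose that all maps $T(t,s)$ of a foliation are implementable in a continuous
representation on a separable Hilbert space. Then $q^{ij}=a^{-4}(\det h)h^{ij}$ does not
depend on $t$.
\end{theorem}

\begin{proof}
Suppose that $q(t):=q^{ij}(t,x_0)k_ik_j$ is not constant for some $x_0$ and $k$. Fix a vector
state $\om$. By Lemma~\ref{baire} there are times $t_1,t_2$ which satisfy (\ref{good}) and
$q(t_1)\neq q(t_2)$. Define
\begin{equation}\label{gt}
g_t(\theta):=\exp\left[\theta\,\rho(t,x_0)\begin{pmatrix}0&1\\-q(t)&0\end{pmatrix}\right]
\in SL(2,\RR).
\end{equation}
We will construct a probability measure on $\cB$ which is invariant under $g_{t_1}(\theta)$
and $g_{t_2}(\theta)$ for all $\theta$. The generators of these two groups span the
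off-diagonal matrices, which generate the Lie algebra of $SL(2,\RR)$. The stabilizer of the
measure is a closed subgroup, so it is all of $SL(2,\RR)$. This contradicts
Lemma~\ref{nomeasure}.

Fix a compact neighbourhood $K$ of $x_0$ in a chart, and $\eta>0$. Take $m$ from
Lemma~\ref{field}.3, and then the space $E$ and the wave packets $\Phi_\eps$ from
Lemma~\ref{packets}. Extend $\xi$ complex-linearly, and choose a basis of $E$ which begins
with $\chi$. Then $Z_\eps:=\xi\circ\Phi_\eps$ is a random $2\times\dim E$ matrix, whose
Euclidean norm we denote by $|Z_\eps|$. By (\ref{normalized}) and Lemma~\ref{field}.2, for
small $\eps$ and all $r>0$,
\begin{equation}\label{lower}
\PP(|Z_\eps|\leq r)\leq r^2 .
\end{equation}
Let $t\in\{t_1,t_2\}$, $\theta\in\RR$, $g:=g_t(\theta)$ and
$Z_\eps':=\xi\circ T(t+\eps^2\theta,t)\Phi_\eps$. Since the evolution is symplectic,
(\ref{lower}) holds for $Z'_\eps$ as well. By (\ref{good}) and Lemma~\ref{field}.1,
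\begin{equation}\label{samelaw}
\EE\,\gamma([Z_\eps'])-\EE\,\gamma([Z_\eps])\to0,\qquad\gamma\in C(\cB).
\end{equation}
On the other hand, (\ref{intertwine}) gives $Z_\eps'=Z_\eps\circ M_\eps+\xi\circ R_\eps$. By
(\ref{lower}) and Lemma~\ref{field}.3, we have $|Z_\eps|>r$ and $|\xi\circ R_\eps|\leq r^2$
outside an event of probability at most $\eta+r^2+o(1)$. Outside this event,
\[
\big|Z_\eps'-\ee^{\ii\theta\beta\cdot k}g^\top Z_\eps\big|\leq(r+o(1))\,|Z_\eps| ,
\]
so by (\ref{equiv}) the distance between $[Z_\eps']$ and $[Z_\eps]\cdot g$ is $O(r)+o(1)$.
We insert this in (\ref{samelaw}), let $\eps\to0$ and then $r\to0$, and obtain
\begin{equation}\label{almost}
\limsup_{\eps\to0}\big|\EE\,\gamma([Z_\eps]\cdot g)-\EE\,\gamma([Z_\eps])\big|
\leq2\eta\|\gamma\|_\infty .
\end{equation}
The matrices $Z_\eps$ do not depend on $t$, $\theta$ or $\gamma$, and the compact space $\cB$
does not depend on $\eta$. Let $\lambda_\eta$ be a weak limit point of the laws of $[Z_\eps]$
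as $\eps\to0$, and let $\lambda$ be a weak limit point of the $\lambda_\eta$ as $\eta\to0$. By
(\ref{almost}), $\lambda$ is the required invariant measure.
\end{proof}

Separability entered only through Lemma~\ref{baire}. It can be dropped if the unitaries
implementing $T(t,t_0)$ are strongly continuous in $t$, as they are when they solve a
Schr\"odinger equation.

We do not claim that constancy of $q^{ij}$ is sufficient, but the condition accounts for the
known positive results. For $n=1$ and $a=1$ it is void, in agreement with \cite{TV98}. For
$h=\ell(t)^2h_0$ it forces $a=\ell^{(n-1)/2}$, up to a time-independent factor. For $n=3$ this
is the usual rescaling of cosmology, whose uniqueness \cite{CMOV12} thus extends beyond Fock
representations. If two leaves are not conformally equivalent, then neither a smooth
reparametrization of the leaves nor a change of variables (\ref{rescale}) can restore
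unitarity.

The same tools show that Theorem~\ref{positive} is optimal in the number of slices.

\begin{proposition}\label{three}
Let $n\geq2$, $\Sigma=\RR^n/2\pi\mathbb Z^n$, $V=0$ and $g=\ell(t)^2(-dt^2+dx^2)$ on
$\RR\times\Sigma$, where $\ell>0$ and $\ell(0)=1\neq\ell(2\pi)$. In the standard variables, no
continuous factorial representation implements both $T(2\pi,0)$ and $T(\pi/4,0)$.
\end{proposition}

\begin{proof}
For positive integers $\nu\equiv1\pmod8$ and $w\in\CC^2$ put
$\Phi_\nu w:=\ee^{\ii\nu x^1}(\nu^{-1/2}w_1,\nu^{1/2}w_2)$. Then
$T(t,0)\Phi_\nu=\Phi_\nu M_\nu(t)$, where $\dot M_\nu=\nu D_t\Gamma D_t^{-1}M_\nu$ and
\[
D_t:=\mathrm{diag}\big(\ell^{(1-n)/2},\ell^{(n-1)/2}\big),\qquad
\Gamma:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Write $M_\nu=D_t\ee^{\nu t\Gamma}z$. Then
$\dot z=-\ee^{-\nu t\Gamma}D_t^{-1}\dot D_t\,\ee^{\nu t\Gamma}z$, and the entries of this
coefficient are smooth multiples of $\cos2\nu t$ and $\sin2\nu t$. Gronwall's inequality and
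one integration by parts give $z(t)=1+O(1/\nu)$. So $M_\nu(2\pi)\to g_1:=D_{2\pi}$ and
$M_\nu(\pi/4)\to g_2:=D_{\pi/4}\ee^{\pi\Gamma/4}$, and these matrices are as in
Lemma~\ref{nomeasure}.

Suppose a representation as in the statement exists. Let $\cM_\nu$ be the von Neumann algebra
generated by the Weyl operators of the Fourier modes $|k|\geq\nu$. The algebra
$\bigcap_\nu\cM_\nu$ commutes with the Weyl operators of all trigonometric polynomials. By
continuity it lies in the centre, so it is trivial. By weak compactness of the unit ball,
$\|(\om'-\om)|_{\cM_\nu}\|\to0$ for any two vector states. By Lemma~\ref{field}.2,
$\xi\circ\Phi_\nu\neq0$ almost surely. Lemma~\ref{field}.1 and (\ref{equiv}) now show that any
weak limit point of the laws of $[\xi\circ\Phi_\nu]$ is invariant under $g_1$ and $g_2$. This
contradicts Lemma~\ref{nomeasure}.
\end{proof}

For $a=1$ we have $\det q=(\det h)^{n-1}$, so $q$ determines $h$ when $n\geq2$. Every globally
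hyperbolic spacetime has a foliation \cite{BS05}. If its spatial metric is independent of $t$,
we obtain one for which it is not by composing $\iota_t$ with the flow of a compactly supported
vector field that is not Killing. Collecting the results, we arrive at the answer to the
question of the Introduction.

\begin{theorem}
Consider the free scalar field on a globally hyperbolic spacetime of dimension at least three.
\begin{enumerate}
\item No continuous representation on a separable Hilbert space implements all evolutions
$T(\iota',\iota)$. None implements the evolutions along even a single foliation whose spatial
metric depends on time.
\item If $\Sigma$ is compact, each single evolution $T(\iota',\iota)$ is implementable in an
irreducible continuous representation. The corresponding statement for three slices is false in
general.
\end{enumerate}
\end{theorem}

\appendix
\section{Technical lemmas}

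The first two lemmas use the notation of Section~\ref{two}.

\begin{lemma}\label{witt}
For each $F$ there is a finite symplectic map $S_F$ which agrees with $T$ on $F$ and satisfies
$\|S_F^{\pm1}\|\leq5\|T\|^2$.
\end{lemma}

\begin{proof}
Choose a complex subspace $F'\subset\cL$ of the same dimension as $F$, orthogonal to $F$ and to
$TF$. Let $P,P'$ be the orthogonal projections onto $F,F'$. Let $\Theta$ be a unitary
involution which exchanges $F$ and $F'$ and fixes their orthogonal complement. The symplectic
subspaces $F'$ and $TF$ are $\si$-orthogonal, and the $\si$-orthogonal projections onto them
are $P'$ and $TPT^{-1}$. Hence
\[
\Theta':=T\Theta P'+\Theta PT^{-1}+1-P'-TPT^{-1}
\]
is a symplectic involution which exchanges $F'$ and $TF$, and $\|\Theta'\|\leq5\|T\|^2$. Both
involutions preserve the complex span of $F+F'+TF$ and fix its orthogonal complement. The map
$S_F:=\Theta'\Theta$ has the required properties.
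\end{proof}

The next lemma is a variant of Kishimoto's lemma on outer automorphisms \cite{Ki81}.

\begin{lemma}\label{orth}
Let $S$ be a symplectic bijection of $\cL$ which is not implementable in $\pi_0$. Given $G$ and
$\delta>0$, all sufficiently large $F$ satisfy
\[
\|e_F\,y\,\al_S(e_F)\|\leq\delta\|y\|,\qquad y\in\cR(G).
\]
\end{lemma}

\begin{proof}
Let $H\perp G$, and let $F$ contain $H$ and $S^{-1}H$. Then $e_Fy=e_Fye_H$, so by
(\ref{minimal})
\[
\|e_Fy\,\al_S(e_F)\|\leq\|y\|\,\|\al_S^{-1}(e_H)e_F\|
=\|y\|\,\om_0(\al_S^{-1}(e_H))^{1/2}.
\]
It suffices to show that the strong limit $p$ of the decreasing net $\al_S^{-1}(e_H)$,
$H\perp G$, is zero. The projection $p$ commutes with the factor $\al_S^{-1}(\cR(G))$, so
$p\neq0$ would imply $p\,\al_S^{-1}(e_G)\neq0$. A unit vector $\Xi$ in the range of this product
is fixed by all $\al_S^{-1}(e_{G\oplus H})$. By (\ref{minimal}),
$\langle\Xi,\al_S^{-1}(y)\Xi\rangle=\om_0(y)$ for all $y\in\cR$. Since $\cR$ acts irreducibly,
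uniqueness of the GNS representation would make $S$ implementable in $\pi_0$.
\end{proof}

The last lemma is a wave packet expansion of a standard kind (cf.\ \cite{Ha81}). We weight the
packets so that all corrections, up to a remainder of high order, are absorbed in a convergent
matrix.

\begin{lemma}\label{packets}
Fix a chart with $x_0=0$, a compact neighbourhood $K$ of $0$ in it, $k\in\RR^n\setminus\{0\}$ and
$m\in\mathbb N$. There are a finite-dimensional complex space $E$, a vector $\chi\in E$ and, for
small $\eps>0$, linear maps $\Phi_\eps:\CC^2\otimes E\to\cL_K\otimes\CC$ such that, as $\eps\to0$,
\begin{equation}\label{normalized}
\si\big(\mathrm{Re}\,\Phi_\eps(\chi,0),\ \mathrm{Re}\,\Phi_\eps(0,\chi)\big)\to1,
\end{equation}
and for all $t\in I$, $\theta\in\RR$
\begin{equation}\label{intertwine}
T(t+\eps^2\theta,t)\,\Phi_\eps=\Phi_\eps M_\eps+R_\eps,\qquad
M_\eps\to\ee^{\ii\theta\beta\cdot k}g_t(\theta)\otimes1 .
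\end{equation}
Here $\beta=\beta(t,0)$ and $g_t$ is given by (\ref{gt}). For each $w$, the remainder $R_\eps w$
is supported in $K$ for small $\eps$ and tends to zero in $C^m$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\RR^n;\RR)$ with $\int\chi^2=2$. Let $E_d$ be the complex span of the
functions $y^\al\partial^{\al'}\chi$ with $|\al|+|\al'|\leq d$. The operators $y^i$ and
$\partial_i$ map $E_d$ into $E_{d+1}$. For $w=(w_1,w_2)$ supported in $\mathrm{supp}\,\chi$ put
\[
(J_\eps w)(x):=\eps^{-n/2}\,\ee^{\ii k\cdot x/\eps^2}
\big(\eps\,w_1(x/\eps),\ \eps^{-1}w_2(x/\eps)\big).
\]
By (\ref{generator}) we have $\eps^2A_{t+\eps^2s}J_\eps=J_\eps D^\eps(s)$, where
\[
D^\eps(s)=\begin{pmatrix}\beta^i\nabla_i+\eps^2c_1&\rho\\
\rho\,q^{ij}\nabla_i\nabla_j+\eps^2c^i\nabla_i+\eps^4c_2&\beta^i\nabla_i+\eps^2c_3\end{pmatrix},
\qquad\nabla:=\ii k+\eps\partial_y,
\]
and the coefficients are evaluated at $(t+\eps^2s,\eps y)$. Let $\sum_j\eps^jD_j(s)$ be the
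Taylor expansion of $D^\eps(s)$ in $\eps$. Each factor $y$ or $\partial_y$ comes with a factor
$\eps$, so $D_j(s)$ maps $\CC^2\otimes E_d$ into $\CC^2\otimes E_{d+j}$. The term $D_0$ is a
constant matrix, and $\ee^{sD_0}=\ee^{\ii s\beta\cdot k}g_t(s)$. For $w\in\CC^2\otimes E_d$
define
\[
w^{(0)}(s):=\ee^{sD_0}w,\qquad
w^{(j)}(s):=\int_0^s\ee^{(s-s')D_0}\sum_{i=1}^jD_i(s')w^{(j-i)}(s')\,ds'\ \in\CC^2\otimes E_{d+j}.
\]
Then $(\partial_s-D^\eps(s))\sum_{j\leq r}\eps^jw^{(j)}=O(\eps^{r+1})$, together with all
$y$-derivatives, uniformly for $|s|\leq|\theta|$.

By finite propagation speed, data supported close to $0$ remain supported in $K$ for short
times. For such data and times, the energy estimates and the Sobolev embedding give
$\|T(t'',t')f\|_{C^m}\leq C\|f\|_{C^{m'}}$ with $m':=m+n+1$. Moreover
$\|J_\eps w\|_{C^{m'}}\leq C\eps^{-l}\|w\|_{C^{m'}}$ with $l:=n+1+2m'$. Duhamel's formula
therefore yields, in $C^m$,
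\begin{equation}\label{duhamel}
T(t+\eps^2\theta,t)J_\eps w=J_\eps\sum_{j\leq r}\eps^jw^{(j)}(\theta)+O(\eps^{r+1-l}).
\end{equation}

Put $E:=E_{2l}$, and choose complements $E_d=E_{d-1}\oplus E_d'$, with $E_0':=E_0$. Let
$\delta_\eps$ be multiplication by $\eps^{d/2}$ on $\CC^2\otimes E_d'$, and set
$\Phi_\eps:=J_\eps\delta_\eps$. For $w\in\CC^2\otimes E_d'$ we use (\ref{duhamel}) with $r=2l-d$
and define
\[
M_\eps w:=\sum_{j\leq2l-d}\eps^{d/2+j}\,\delta_\eps^{-1}w^{(j)}(\theta).
\]
The term $j=0$ equals $\ee^{\theta D_0}w$. The $j$-th term is $O(\eps^{j/2})$, because
$w^{(j)}\in\CC^2\otimes E_{d+j}$. The remainder $R_\eps w$ is $O(\eps^{l+1-d/2})=O(\eps)$ in
$C^m$. This proves (\ref{intertwine}). Finally, the left side of (\ref{normalized}) equals
$\int\chi(y)^2\cos^2(k\cdot y/\eps)\,dy$, which tends to $1$.
\end{proof}

\end{document}
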